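\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ddiv}{\mathrm{div}}
\newcommand{\rB}{\rho^{\mathrm B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
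\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal discrete $p$-Birman weights]{Optimal discrete $p$-Birman weights:\\ an integral representation and a transition at $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide two conjectures of \v{S}tampach and Waclawek on discrete $p$-Hardy--Rellich--Birman inequalities. First, for every order and every $p>1$, their optimal weight is an average of translates of the classical $p$-Birman weight. This proves the conjectured positivity of its series coefficients. Second, the higher-order Fischer--Keller--Pogorzelski weight is optimal and exceeds the classical weight in every order if and only if $p\ge2$. For each $p\in(1,2)$ it takes negative values in all sufficiently high orders, which disproves the second conjecture. The case $p\geq2$ rests on a criterion for all real powers $\gamma\ge1$ of a function to be completely monotone.
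\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Hardy's weight to its improvements}

An inequality with a sharp constant may still have room in its weight. Schur~\cite{sch} knew in 1911 that the denominator $m+n+1$ in Hilbert's double series can be lowered to $m+n+1/2$ at no cost in the constant $\pi$. For Hardy's inequality
\[
 \sum_{n=1}^\infty|u_n-u_{n-1}|^p\ge\frac1{q^p}\sum_{n=1}^\infty\frac{|u_n|^p}{n^p},\qquad u_0=0,\quad \frac1p+\frac1q=1,
\]
a weight that cannot be enlarged any further was found only a century later. It is
\begin{equation}\label{eq:fkp}
 w^{\mathrm{FKP}}_p(n)=\bigl(1-(1-1/n)^{1/q}\bigr)^{p-1}-\bigl((1+1/n)^{1/q}-1\bigr)^{p-1},
\end{equation}
due to Keller, Pinchover, and Pogorzelski~\cite{kpp} for $p=2$ and to Fischer, Keller, and Pogorzelski~\cite{fkp} for $p>1$. Its expansion in powers of $1/n$ starts with Hardy's weight and has non-negative coefficients. The latter fact was proved in~\cite{sw-hn} by means of an integral representation.

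\subsection{Higher orders: two families and two conjectures}

With $\nabla u_n=u_n-u_{n-1}$, an inequality of order $\ell\in\N$ has the form
\begin{equation}\label{eq:ineq}
 \sum_{n=\ell}^\infty|\nabla^\ell u_n|^p\ge\sum_{n=\ell}^\infty\rho_n|u_n|^p,
\end{equation}
where $u$ is finitely supported and $u_n=0$ for $n<\ell$. By~\cite{sw-b}, it holds with the classical $p$-Birman weight
\[
 \rB(n):=\Bigl(\frac1q\Bigr)_{\!\ell}^{p}\,\frac1{n^{\ell p}},\qquad (t)_\ell:=t(t+1)\cdots(t+\ell-1).
\]
\v{S}tampach and Waclawek~\cite{sw} attach a candidate weight $\rho(\g)$ to a parameter sequence $\g$, see~\eqref{eq:rho(g)}, and they study two choices:
\begin{equation}\label{eq:two}
 \g_n=\frac{\Gamma(n+1/q)}{\Gamma(n-\ell+1)}
 \qquad\text{and}\qquad
 \tilde\g_n=n^{1/q}(n-1)\cdots(n-\ell+1).
\end{equation}
We denote the resulting sequences by $\rho^{(\ell,p)}$ and $\tilde\rho^{(\ell,p)}$.

The first one is an optimal weight~\cite[Thm.~2.11]{sw}. Its formula is an alternating sum, and it is conjectured in~\cite[Rem.~2.14]{sw} that nevertheless
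\begin{equation}\label{eq:series}
 \rho^{(\ell,p)}_n=\rB(n)\Bigl(1+\sum_{k=1}^\infty\frac{A_k^{(\ell,p)}}{n^k}\Bigr)\quad\text{for } n\ge\ell,\quad\text{with all } A_k^{(\ell,p)}>0.
\end{equation}
This was known for $\ell=1$ and for $p=2$. We prove the stronger statement that
\[
 \rho^{(\ell,p)}_n=\int\rB(n-t)\,\dd\mu(t)
\]
for a probability measure $\mu$ on $[0,\ell-1/q]$. Thus the whole gain over Birman's weight comes from shifting the denominator, as it does in Schur's theorem.

The second sequence is the common extension of~\eqref{eq:fkp}, which is the case $\ell=1$, and of the optimal Birman weights of~\cite{sw-2}, which are the case $p=2$. Conjecture~5.6 of~\cite{sw} asserts that, for all $\ell\in\N$ and $p>1$,
\begin{enumerate}[(i)]
\item $\tilde\rho^{(\ell,p)}$ is an optimal weight,
\item $\tilde\rho^{(\ell,p)}_n>\rB(n)$ for $n\ge\ell$,
\item $\tilde\rho^{(\ell,p)}_n$ is given for $n\geq\ell$ by a series in negative powers of $n$ with non-negative coefficients.
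\end{enumerate}
We show that the answer changes at $p=2$. For every real $p\ge2$, claims (i) and (ii) hold in all orders. For every $p\in(1,2)$, all three claims fail in all sufficiently high orders, because $\tilde\rho^{(\ell,p)}$ has negative terms. Claim (iii) holds for integer $p$, and it fails already for $\ell=2$ if $p\le1.7$. We do not decide (iii) for non-integer $p>2$.

\subsection{Organization}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:abs} proves the abstract theorem on completely monotone functions, and Section~\ref{sec:conc} proves the theorems on the two weights. Section~\ref{sec:add} deals with claim (iii).

\section{Main results}\label{sec:main}

\subsection{Notation}
Throughout, $\ell\in\N$, $p>1$, and
\[
 \boxed{\;a:=1/q,\qquad b:=1/p,\qquad \gamma:=p-1,\qquad\text{so that}\quad a+b=1,\quad b\gamma=a.\;}
\]
For functions as well as sequences, we put $\nabla F(x)=F(x)-F(x-1)$ and $\ddiv F(x)=F(x+1)-F(x)$. Parameter sequences vanish for $n<\ell$. If $\nabla^\ell\g_n>0$ for $n\ge\ell$, we set
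\begin{equation}\label{eq:rho(g)}
 \rho_n(\g):=\frac{(-\ddiv)^\ell(\nabla^\ell\g)^{\gamma}_n}{\g_n^{\gamma}},\qquad n\ge\ell.
\end{equation}

\begin{definition}[\cite{sw}]
A \emph{weight} is a non-negative sequence $\rho$ for which~\eqref{eq:ineq} holds. It is \emph{optimal} if it is
\begin{enumerate}[(a)]
\item \emph{critical}: no other weight dominates it pointwise;
\item \emph{non-attainable}: among all sequences $u$ vanishing for $n<\ell$, only $u=0$ makes the two sides of~\eqref{eq:ineq} finite and equal;
\item \emph{optimal near infinity}: for any $\varepsilon>0$ and $m\geq\ell$, inequality~\eqref{eq:ineq} with $(1+\varepsilon)\rho$ fails for some finitely supported $u$ vanishing for $n<m$.
\end{enumerate}
\end{definition}

We use the following case of~\cite[Thm.~2.8]{sw}. The positivity of the lower differences of $\g$, which is also assumed there, follows here by summation.

\begin{theorem}[\v{S}tampach--Waclawek]\label{thm:sw}
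Suppose that $\nabla^\ell\g_n>0$ and $(-\ddiv)^k(\nabla^\ell\g)^\gamma_n>0$ for all $n\ge\ell$ and $1\le k\le\ell$, and that $\g_n=\sum_{j=0}^{2\ell}\alpha_jn^{\ell-j-b}+\mathcal O(n^{-\ell-1-b})$ with $\alpha_0\ne0$. Then $\rho(\g)$ is an optimal weight.
\end{theorem}

A smooth function $F$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^kF^{(k)}\ge0$ for all $k\geq0$. These functions form a cone closed under products and finite pointwise limits~\cite[Ch.~1]{ssv}. The cone contains the Laplace transforms $\cL f(y)=\int_0^\infty\ee^{-ys}f(s)\,\dd s$ of functions $f\ge0$, and its members satisfy $(-\ddiv)^kF\ge0$. We write $F\succeq G$ if $F-G$ is completely monotone. Relations $F_i\succeq G_i\succeq0$ may be multiplied. The letter $\E$ denotes expectation.

\subsection{Real powers of completely monotone functions}

Theorem~\ref{thm:sw} calls for the differences of a real power of $\nabla^\ell\g$. Non-integer powers do not preserve complete monotonicity, even when the exponent exceeds $1$. The usual remedy is logarithmic complete monotonicity, but it fails for $\tilde\g$, see Remark~\ref{rem:lcm}. The next criterion does not require it.

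\begin{theorem}\label{thm:powers}
Let $f_0$ be a positive, non-increasing, log-convex function on $(0,\infty)$ that is integrable near $0$. Let $\psi:(0,\infty)\to(0,1]$ be non-increasing, and put $F_0=\cL f_0$ and $F=\cL(\psi f_0)$. Then
\begin{align}
 F_0^\nu\succeq0\quad\text{and}\quad (F_0/F)^\nu&\succeq1 &&\text{for }\nu\ge0,\label{eq:pow1}\\
 F^\theta&\succeq F_0^{\theta-1}\bigl(\theta F-(\theta-1)F_0\bigr)&&\text{for }1\le\theta\le2.\label{eq:pow2}
\end{align}
If $\psi\ge1/2$, then $F^\nu$ is completely monotone for every real $\nu\ge1$.
\end{theorem}

\subsection{The two concrete weights}

Our first main result is the integral representation.

\begin{theorem}\label{thm:avg}
For all $\ell\in\N$ and $p>1$, there is a probability measure $\mu$ on $[0,\ell-1/q]$ such that
\begin{equation}\label{eq:avg}
 \rho_n^{(\ell,p)}=\Bigl(\frac1q\Bigr)_{\!\ell}^{p}\int\frac{\dd\mu(t)}{(n-t)^{\ell p}}\qquad\text{for all } n\ge\ell.
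\end{equation}
It is symmetric about the midpoint of the interval, and its support contains both endpoints. In particular, \eqref{eq:series} holds with
\[
 A_k^{(\ell,p)}=\frac{(\ell p)_k}{k!}\int t^k\,\dd\mu(t)\ge\frac{(\ell p)_k}{k!}\Bigl(\frac{\ell-1/q}2\Bigr)^{k}>0 .
\]
\end{theorem}

It yields a counterpart of Schur's improvement in every order.

\begin{corollary}\label{cor:shift}
The sequence $\rB(n-\lambda)$ is a weight if $\lambda\le(\ell-1/q)/2$. It is not a weight if $\ell-1/q\le\lambda<\ell$.
\end{corollary}

Our second main result locates the transition.

\begin{theorem}\label{thm:trans}
\leavevmode
\begin{enumerate}[(a)]
\item Let $p\ge2$. For every $\ell\in\N$, the sequence $\tilde\rho^{(\ell,p)}$ is an optimal weight, and $\tilde\rho^{(\ell,p)}_n>\rB(n)$ for all $n\ge\ell$.
\item Let $1<p<2$. There is $y_0$, depending only on $p$, such that for every integer $y\ge y_0$,
\[
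 \tilde\rho^{(\ell,p)}_{\ell+y}<0\qquad\text{for all sufficiently large }\ell .
\]
\end{enumerate}
\end{theorem}

The proof of (b) is asymptotic and does not identify the first order at which positivity is lost.

\subsection{Related literature}
\leavevmode

\vskip6pt
\noindent\textbf{Work of \v{S}tampach and Waclawek:}
The optimality of $\tilde\rho^{(\ell,p)}$ is established in~\cite[Sec.~5]{sw} for $\ell=1$ and for integer $p$. A weaker form is obtained there for $\ell=2$, and for $\ell\le7$ with $p>2$. The bound $7$ comes from van Haeringen's results~\cite{vh1,vh2} on powers of arbitrary completely monotone functions. Claims (ii) and (iii) were known for $\ell=1$ and for $p=2$, see~\cite{fkp,sw-hn,sw-2}. The closest predecessor of Theorem~\ref{thm:avg} is the Herglotz--Nevanlinna representation of the first-order weight~\eqref{eq:fkp} in~\cite{sw-hn}.

\vskip6pt
\noindent\textbf{Classical tools:}
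Statement~\eqref{eq:pow1} is a continuous form of Kaluza's theorem~\cite{kal} and of a standard consequence of it, cf.~\cite[Thms.~22 and~23]{har}. Its first half is the infinite divisibility of log-convex densities~\cite{svh}. We also use the beta integral underlying Dirichlet averages~\cite{car}, a formula of Ramanujan's type for Volterra's function~\cite[\S18.3]{erd}, and the N\"orlund--Rice integral~\cite{fs}.

\vskip6pt
\noindent\textbf{Other relevant works:}
Since~\cite{sw}, optimal weights have been found for fractional operators on the half-line with $p=2$ in~\cite{sw-f,sw-d}, for fractional $p$-Laplacians on $\Z$ in~\cite{fn}, and by means of Green potentials on graphs and manifolds in~\cite{dkp}. As far as we know, the two conjectures considered here have remained open.

\section{Proof of the abstract theorem}\label{sec:abs}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
For $\delta>0$ and $k\in\N_0$, put $u_k=\delta f_0((k+1)\delta)$ and $v_k=1-\psi((k+1)\delta)$. The sequence $u$ is bounded and log-convex, and $v$ is non-negative and non-decreasing. Define power series $U$, $V$, and $R(z)=\sum_{k\ge1}r_kz^k$ by
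\[
 U(z)=\sum_{k\ge0}u_kz^k,\qquad V(z)=\sum_{k\ge0}v_ku_kz^k,\qquad U\cdot(1-R)=u_0 .
\]
Then $u_n=\sum_{k=1}^nr_ku_{n-k}$ for $n\ge1$. Hence $r_1>0$ and
\[
 u_0r_{n+1}=\sum_{k=1}^nr_ku_{n-k}\Bigl(\frac{u_{n+1}}{u_n}-\frac{u_{n+1-k}}{u_{n-k}}\Bigr).
\]
By induction, $0\le r_n\le u_n/u_0$; this is Kaluza's argument. So all three series converge for $|z|<1$, and $U^\nu=u_0^\nu(1-R)^{-\nu}$ has non-negative coefficients. The same is true of $u_0V/U=V(1-R)$, whose constant term is $v_0u_0$ and whose $n$-th coefficient is $\sum_{k=1}^nr_ku_{n-k}(v_n-v_{n-k})$.

After the substitution $z=\ee^{-\delta y}$, both $U^\nu$ and $V/U$ are therefore completely monotone in $y$. As $\delta\to0$, we have $U\to F_0(y)$ and $U-V\to F(y)$, by the convergence of Riemann sums of monotone integrable functions. Thus $F_0^\nu$ and $\varepsilon:=1-F/F_0\in[0,1)$ are completely monotone. The binomial series of $(1-\varepsilon)^{-\nu}$ completes the proof of~\eqref{eq:pow1}.

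If $1\le\theta\le2$, then $(-1)^k\binom\theta k\ge0$ for all $k\ge2$. Hence $(1-\varepsilon)^\theta\succeq1-\theta\varepsilon$, and multiplication by $F_0^\theta$ gives~\eqref{eq:pow2}. If $\psi\ge1/2$, then $\theta F-(\theta-1)F_0$ is the Laplace transform of $(1-\theta(1-\psi))f_0\ge0$, so $F^\theta\succeq0$. Larger exponents are reached by multiplying by integer powers of $F$.
\end{proof}

\section{Proofs for the concrete weights}\label{sec:conc}

\subsection{Proofs of Theorem~\ref{thm:avg} and Corollary~\ref{cor:shift}}

Let $L=\ell-a=\ell-1+b$. For $\nu>0$, let $\cS_\nu$ be the cone of functions $\int(x-t)^{-\nu}\dd m(t)$ of $x>L$, where $m$ is a finite positive measure on $[0,L]$. By weak compactness, $\cS_\nu$ is closed under finite pointwise limits. The beta integral
\[
 \frac1{(x-s)^{\nu}(x-t)^{\nu'}}=\frac{\Gamma(\nu+\nu')}{\Gamma(\nu)\Gamma(\nu')}\int_0^1\frac{w^{\nu-1}(1-w)^{\nu'-1}\,\dd w}{(x-ws-(1-w)t)^{\nu+\nu'}}
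\]
shows that $\cS_\nu\cdot\cS_{\nu'}\subset\cS_{\nu+\nu'}$ and that total masses multiply.

Put $G(x)=\bigl(\Gamma(x+a)/\Gamma(x+1)\bigr)^\gamma$. The formula of~\cite[Thm.~2.11]{sw} says that $\rho^{(\ell,p)}_n=\rho(n)$, where
\begin{equation}\label{eq:rhoG}
 \rho(x):=(a)_\ell^\gamma\,\frac{(-\nabla)^\ell G(x)}{G(x)}\prod_{i=0}^{\ell-1}(x-i)^{-\gamma},\qquad x>L .
\end{equation}
We have $-\nabla\log G(x)=\gamma\log\frac x{x-b}=\gamma\int_0^b\frac{\dd t}{x-t}$. Consequently, for $k\ge1$ and $x>k-1+b$,
\begin{equation}\label{eq:logG}
 (-\nabla)^k\log G(x)=\gamma\,(k-1)!\int_0^b\!\int_{[0,1]^{k-1}}\frac{\dd t_1\cdots\dd t_{k-1}\,\dd t}{(x-t-t_1-\dots-t_{k-1})^{k}} .
\end{equation}

The idea is to remove the cancellation in~\eqref{eq:rhoG} by interpolating $\log G$ multilinearly. For $v\in[0,1]^\ell$, let $\xi_1,\dots,\xi_\ell$ be independent $\{0,1\}$-valued random variables with means $v_1,\dots,v_\ell$. Let $N$ be their sum and $P_i$ the probability that $N>i$. Set
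\[
 \Lambda(v):=\E\log\frac{G(x-N)}{G(x)}=\gamma\sum_{i=0}^{\ell-1}P_i\log\frac{x-i}{x-i-b}.
\]
At a vertex $v$ of the cube, $\ee^{\Lambda(v)}=G(x-v_1-\dots-v_\ell)/G(x)$. Therefore
\begin{equation}\label{eq:faa}
 \frac{(-\nabla)^\ell G(x)}{G(x)}=\int_{[0,1]^\ell}\partial_{v_1}\cdots\partial_{v_\ell}\,\ee^{\Lambda}\,\dd v
 =\int_{[0,1]^\ell}\ee^\Lambda\sum_{\pi}\prod_{I\in\pi}\partial_I\Lambda\,\dd v ,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,\ell\}$ and $\partial_I=\prod_{i\in I}\partial_{v_i}$. Since $\Lambda$ is affine in each $v_i$,
\[
 \partial_I\Lambda=\E\,\bigl((-\nabla)^{|I|}\log G\bigr)\Bigl(x-\sum_{i\notin I}\xi_i\Bigr).
\]
By~\eqref{eq:logG}, this function belongs to $\cS_{|I|}$ and has mass $a\,(|I|-1)!$. Indeed, the total shift does not exceed $b+(|I|-1)+(\ell-|I|)=L$. Moreover,
\[
 \ee^\Lambda\prod_{i=0}^{\ell-1}(x-i)^{-\gamma}=\prod_{i=0}^{\ell-1}(x-i)^{-\gamma(1-P_i)}(x-i-b)^{-\gamma P_i}
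\]
belongs to $\cS_{\gamma\ell}$ and has mass $1$. It follows from~\eqref{eq:rhoG} and~\eqref{eq:faa} that $\rho\in\cS_{\ell p}$. Counting permutations by their cycles gives $\sum_\pi\prod_{I\in\pi}a\,(|I|-1)!=(a)_\ell$, so the mass of $\rho$ is $(a)_\ell^p$. This proves~\eqref{eq:avg}, for all real $x>L$ in place of $n$.

Next, we expand~\eqref{eq:rhoG} as
\[
 \rho(x)=(a)_\ell^\gamma\sum_{k=0}^\ell(-1)^{\ell-k}\binom\ell k\prod_{0\le i<k}(x-i-b)^{-\gamma}\prod_{k\le i<\ell}(x-i)^{-\gamma}.
\]
The reflection $t\mapsto L-t$ maps the singular points of the $k$-th term onto those of the $(\ell-k)$-th term. Hence $(x-L/2)^{\ell p}\rho(x)$ is an even power series in $1/(x-L/2)$. The odd moments of $\mu$ about $L/2$ thus vanish, and $\mu$ is symmetric. As $x\downarrow L$, only the term $k=\ell$ is unbounded. So $\rho(x)\to\infty$, and $L$ lies in the support of $\mu$.

The formula for $A_k^{(\ell,p)}$ follows from the binomial series, which converges because $L<\ell\leq n$. Jensen's inequality gives the lower bound for $A_k^{(\ell,p)}$ and the first inequality in
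\[
 \rB(n-L/2)<\rho_n^{(\ell,p)}<\rB(n-L).
\]
Since $\rho^{(\ell,p)}$ is a critical weight, Corollary~\ref{cor:shift} follows. \qed

\subsection{A Laplace transform formula}

From now on $\ell\ge2$; for $\ell=1$, Theorem~\ref{thm:trans}(a) is contained in~\cite{fkp} and~\cite[Rem.~5.5]{sw}. We extend $\tilde\g$ to $[0,\infty)$ by~\eqref{eq:two} and put $h:=\ddiv^\ell\tilde\g$. The function $h$ is continuous on $[0,\infty)$, and $\nabla^\ell\tilde\g_n=h(n-\ell)$ for $n\ge\ell$. For $s,\lambda>0$, let
\[
 \tau=\tau(s):=\frac1{\ee^s-1},\qquad
 \varphi(\lambda):=\lambda^{-a}\ee^{-\lambda}\int_0^\infty\frac{t^{-b}\lambda^t}{\Gamma(t)}\,\dd t .
\]
Note that $\ee^{-s}=\tau/(1+\tau)$ and $\tau'=-\tau(1+\tau)$. Let $X$ be a random variable with density $x^{\ell+a-1}\ee^{-x}/\Gamma(\ell+a)$, so that $\E X^{-1}=1/(\ell-b)$. The next lemma expresses all orders through the single function $\varphi$.

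\begin{lemma}\label{lem:laplace}
We have $h=\dfrac{(a)_\ell}{\Gamma(b)}\,\cL f$, where
\begin{equation}\label{eq:f}
 f(s):=\frac{(1-\ee^{-s})^\ell}{\Gamma(\ell+a)}\int_0^\infty t^{-b}(t)_\ell\,\ee^{-st}\,\dd t=\tau^a\Phi(s),\qquad \Phi(s):=\E\,\varphi(\tau X).
\end{equation}
Moreover, $\Phi(0+)=1$.
\end{lemma}

\begin{proof}
With $P(x)=x(x-1)\cdots(x-\ell+1)$, we have
\[
 \tilde\g(x)=x^{-b}P(x)=\frac1{\Gamma(a)\Gamma(b)}\int_0^\infty\frac{P(x)}{x+t}\,t^{-b}\,\dd t,\qquad x>0.
\]
The quotient $(P(x)-P(-t))/(x+t)$ is a polynomial of degree $\ell-1$ in $x$, and $P(-t)=(-1)^\ell(t)_\ell$. Hence
\[
 \ddiv^\ell\frac{P(x)}{x+t}=(t)_\ell\,(-\ddiv)^\ell\frac1{x+t}=(t)_\ell\int_0^\infty\ee^{-(x+t)s}(1-\ee^{-s})^\ell\,\dd s .
\]
Tonelli's theorem gives the formula for $h$. It also gives
\[
 \tau^a\,\E\,\varphi(\tau X)=\frac1{\Gamma(\ell+a)}\int_0^\infty t^{-b}\,\frac{\Gamma(t+\ell)}{\Gamma(t)}\,\frac{\tau^t}{(1+\tau)^{t+\ell}}\,\dd t=f(s).
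\]
Finally, the leading term $t^\ell$ of $(t)_\ell$ shows that $s^af(s)\to1$ as $s\to0$.
\end{proof}

The first sequence in~\eqref{eq:two} leads to the same formula with $\Phi\equiv1$. We shall see that $\varphi$ dips below $1$. For $p\geq2$ the dip is shallow enough for Theorem~\ref{thm:powers}, whereas for $p<2$ its mere presence produces negative terms.

\begin{lemma}\label{lem:phi}
\leavevmode
\begin{enumerate}[(a)]
\item The function $r(\lambda):=\varphi(\lambda)-1+\dfrac{ab}{2(1+\lambda)}$ satisfies
\[
 |(\lambda\partial_\lambda)^kr(\lambda)|\le C_p\min\{\lambda^{-a},\lambda^{-2}\},\qquad k=0,1,2 .
\]
\item $\varphi(\lambda)\ge(1+1/\lambda)^{-b}$ for all $\lambda>0$.
\item If $p\ge2$, then $\varphi(\lambda)\ge4^{-b}$ for all $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Laplace transform of $\lambda^{-b}\varphi(\lambda)$ at $w>0$ equals
\[
 \int_0^\infty t^{a-1}(1+w)^{-t}\,\dd t=\Gamma(a)\bigl(\log(1+w)\bigr)^{-a}.
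\]
This function is holomorphic off $(-\infty,0]$. It tends to $0$ at $\infty$ and at $-1$, and it is $\mathcal O(|w|^{-a})$ at $0$. By Cauchy's formula on a keyhole contour, it equals $\Gamma(b)^{-1}\int_0^\infty\sigma(v)(w+v)^{-1}\dd v$, where
\[
 \sigma(v)=|\log(1-v)|^{-a}\quad(v<1),\qquad \sigma(v)=\frac{\Im\,(\log(v-1)-\ii\pi)^{-a}}{\sin\pi a}\quad(v>1).
\]
On $(1,\infty)$, the function $\sigma$ is positive and bounded. By uniqueness for the Laplace transform,
\begin{equation}\label{eq:sigma}
 \varphi(\lambda)=\frac{\lambda^b}{\Gamma(b)}\int_0^\infty\ee^{-\lambda v}\sigma(v)\,\dd v .
\end{equation}

(a) For all $v>0$, we have $\sigma(v)\le C(1+v^{-a})$ and $|\sigma(v)-v^{-a}+\frac a2v^b|\le Cv^{1+b}$. The terms $v^{-a}-\frac a2v^b$ contribute $1-ab/(2\lambda)$ to~\eqref{eq:sigma}. Differentiate under the integral, and use the first bound for $\lambda\le1$ and the second for $\lambda\ge1$.

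(b) We keep only $v<1$ in~\eqref{eq:sigma}, expand $\ee^{\lambda(1-v)}$, and apply Jensen's inequality:
\[
 \lambda^{-b}\varphi(\lambda)\ge\ee^{-\lambda}\sum_{k=0}^\infty\frac{\lambda^k}{k!}\,(k+1)^{-b}\ge(1+\lambda)^{-b}.
\]

(c) By (b), we may assume that $\lambda\le1/3$. Let $T$ have the gamma distribution with shape $1+a$ and rate $\beta=(1+a)/a$. Then $\E T=a$, $\E\,T(T-1)=a^2-a/(1+a)$, and
\[
 \ee^\lambda\varphi(\lambda)=\frac{\Gamma(1+a)}{\beta^{1+a}}\;\E\,\frac{\ee^{\beta T}\lambda^{T-a}}{\Gamma(1+T)} .
\]
Put $d=\Gamma'(2)=0.4227\ldots$. Convexity of $\log\Gamma$ gives $\log\Gamma(1+a)\ge-db$. Since $(\log\Gamma)'''<0$, Hermite interpolation at the nodes $0,1,1$ gives $\log\Gamma(1+t)\le d\,t(t-1)$ for $t\ge0$. By Jensen's inequality,
\[
 \lambda+\log\varphi(\lambda)\ge K(a):=(1+a)\log\frac{\ee a}{1+a}-d\Bigl(1-a+a^2-\frac a{1+a}\Bigr).
\]
The function $K$ is concave, $K(1/2)=-0.324\ldots>1/3-\log2$, and $K(1)=0.402\ldots>1/3$. Hence $K(a)\ge1/3-b\log4$ for $1/2\le a\le1$, which proves (c).
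\end{proof}

\subsection{Proof of Theorem~\ref{thm:trans}(a)}

Let $p\ge2$ and define
\[
 m(s):=\min\bigl\{4,\;1+\tfrac23(\ee^s-1)\bigr\}.
\]
The function $\log(1+\frac23(\ee^s-1))$ is convex, vanishes at $0$, and equals $\log4$ at $s=\log5.5$. Since $4^6<5.5^5$, it follows that $m(s)\le\ee^{5s/6}$.

\begin{lemma}\label{lem:fact}
We have $f=\psi f_0$, where $f_0$ and $\psi$ satisfy the assumptions of Theorem~\ref{thm:powers} and $\psi\ge m^{-b}$. Moreover, $s^{-a}\ee^{-as}/f_0(s)$ is non-increasing and tends to $1$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $W(t)=t^{-b}(t)_\ell$, and let $\E_s$ denote the mean with respect to the probability density proportional to $W(t)\ee^{-st}$ on $(0,\infty)$. Put
\[
 \chi(t):=t-t^b(t-1)_+^a,\qquad\eta(s):=\E_s\chi>0 .
\]
The identity $(t+\ell)W(t)=t^a(t+1)^bW(t+1)$ gives $\ee^{-s}\,\E_s(t+\ell)=\E_s(t-\chi)$. Therefore
\begin{equation}\label{eq:eta}
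 -f'/f=\E_st-\ell\tau=(1+\tau)\eta,\qquad -\Phi'/\Phi=(1+\tau)(\eta-a).
\end{equation}
The derivative of $\eta$ is minus the covariance of $t$ and $\chi$, so
\[
 \eta'(s)=-\E_s\bigl[(t-\eta(s))(\chi(t)-\eta(s))\bigr].
\]
Now $\chi(t)=t$ for $t\le1$, while $\chi(t)\ge a$ for $t\ge1$ by the weighted arithmetic--geometric mean inequality. Hence $\eta'(s)<0$ whenever $\eta(s)\le a$. Consequently, there is $s_1\in[0,\infty]$ such that $\eta>a$ on $(0,s_1)$, while on $(s_1,\infty)$ the function $\eta$ is decreasing and at most $a$.

Set $\psi(s)=\Phi(\min\{s,s_1\})$, where $\Phi(0)=1$, and $f_0=f/\psi$. By~\eqref{eq:eta}, $\psi$ is non-increasing, and
\[
 -f_0'/f_0=(1+\tau)\min\{\eta,a\}
\]
is positive and non-increasing. Thus $f_0$ is decreasing and log-convex. We also have $-f_0'/f_0\le a(1+1/s)$ and $s^af_0(s)\to1$ as $s\to0$, which proves the last claim.

Finally, $\E X^{-1}\le2/3$. Lemma~\ref{lem:phi}(b), (c), and Jensen's inequality yield $\Phi\ge m^{-b}$. Since $m$ is non-decreasing, $\psi\ge m^{-b}$ as well.
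\end{proof}

As $m^{-b}\ge1/2$, Theorem~\ref{thm:powers} already shows that $h^\gamma$ is completely monotone. For the comparison with $\rB$, we need an explicit minorant.

\begin{lemma}\label{lem:minor}
With $\kappa=a+5/6$, we have $h(y)^\gamma\succeq(a)_\ell^\gamma\,(y+\kappa)^{-a}$.
\end{lemma}

\begin{proof}
Write $\gamma=\theta+j$ with $1\le\theta<2$ and $j\in\N_0$. Then $b\le1/(1+\theta)$, and
\begin{equation}\label{eq:chain}
 \psi\ge1-\theta(1-\psi)\ge1-\theta\bigl(1-m^{-1/(1+\theta)}\bigr)\ge2m^{-1/3}-1\ge m^{-1}\ge\ee^{-5s/6}.
\end{equation}
The third inequality holds because $\theta(1-m^{-1/(1+\theta)})=\frac\theta{1+\theta}\int_0^{\log m}\ee^{-v/(1+\theta)}\dd v$ is non-decreasing in $\theta$. The fourth holds because $2w-1-w^3=(1-w)(w^2+w-1)\ge0$ for $4^{-1/3}\le w\le1$.

Let $f_*(s)=s^{-a}\ee^{-\kappa s}$, and let $F$, $F_0$, $F_*$ be the Laplace transforms of $f$, $f_0$, $f_*$. Thus $F_*(y)=\Gamma(b)(y+\kappa)^{-b}$. By Lemma~\ref{lem:fact}, the ratio $f_*/f_0$ is non-increasing and at most $\ee^{-5s/6}$. So~\eqref{eq:chain} gives
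\[
 F\succeq\theta F-(\theta-1)F_0\succeq F_* .
\]
Statement~\eqref{eq:pow1}, with $f_*/f_0$ in place of $\psi$, gives $F_0^{\theta-1}=F_*^{\theta-1}(F_0/F_*)^{\theta-1}\succeq F_*^{\theta-1}$. By~\eqref{eq:pow2}, we conclude that $F^\gamma=F^jF^\theta\succeq F_*^\gamma$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(a)]
Lemma~\ref{lem:minor} and Jensen's inequality imply that
\begin{equation}\label{eq:diffs}
 (-\ddiv)^kh^\gamma(y)\ge\int_{[0,1]^k}\frac{(a)_\ell^\gamma\,(a)_k\,\dd t_1\cdots\dd t_k}{(y+\kappa+t_1+\dots+t_k)^{a+k}}\ge\frac{(a)_\ell^\gamma\,(a)_k}{(y+\kappa+k/2)^{a+k}}>0
\end{equation}
for all $k\in\N_0$ and $y>0$, and by continuity also for $y=0$. The sequence $\tilde\g_n$ is $n^{-b}$ times a polynomial of degree $\ell$. Hence Theorem~\ref{thm:sw} applies, and $\tilde\rho^{(\ell,p)}$ is an optimal weight.

Next, take $k=\ell$ and $y=n-\ell$ in~\eqref{eq:diffs}. Using $\log(1+x)\le x$, we find
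\begin{align*}
 \log\frac{\tilde\rho_n^{(\ell,p)}}{\rB(n)}
 &\ge-\gamma\sum_{i=1}^{\ell-1}\log\Bigl(1-\frac in\Bigr)-(\ell+a)\log\Bigl(1+\frac{\kappa-\ell/2}n\Bigr)\\
 &>\frac1n\Bigl[\frac{\gamma\,\ell(\ell-1)}2-(\ell+a)\Bigl(\kappa-\frac\ell2\Bigr)\Bigr].
\end{align*}
For $\ell\ge4$ the bracket is positive because $\kappa<2$. For $\ell=3$ it exceeds $3-4/3$. For $\ell=2$ it equals $a/b-(2+a)(a-1/6)$, which is positive since
\[
 b\Bigl(a-\frac16\Bigr)\le\Bigl(\frac5{12}\Bigr)^2<\frac15\le\frac a{2+a}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trans}(b)}

Write $F_\ell=\cL f$ to display the order. By Lemma~\ref{lem:laplace}, the number $\tilde\rho_{\ell+y}^{(\ell,p)}$ has the sign of $(-\ddiv)^\ell F_\ell^\gamma(y)$. So it suffices to apply the next proposition with $\nu=\gamma$.

\begin{proposition}\label{prop:neg}
Let $p>1$ and $0<\nu<1$. For every integer $y\ge2$, the limit
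\[
 J(y):=\lim_{\ell\to\infty}\ell^{\,y+a}(-\ddiv)^\ell F_\ell^\nu(y)
\]
exists, and
\[
 \frac{J(y)}{\Gamma(y-b)}=-\frac{\nu\,ab\,p^{\nu-1}}2+\mathcal O(y^{-a})\qquad\text{as } y\to\infty .
\]
\end{proposition}

\begin{proof}
Fix $c=b/2$. The constants $C$ below do not depend on $\ell$, $s$, $\lambda$, or $z$.

\emph{Step 1: $F_\ell$ is a small perturbation of a ratio of Gamma functions.}
By~\eqref{eq:f}, we have $F_\ell=Q+D_\ell$, where
\[
 Q(z):=\cL(\tau^a)(z)=\Gamma(b)\,\frac{\Gamma(z+a)}{\Gamma(z+1)},\qquad D_\ell:=\cL e_\ell,\qquad e_\ell:=\tau^a(\Phi-1).
\]
In the half-plane $\Re z\ge-a$, the function $Q$ has no zeros, its only singularity is the simple pole at $-a$, and $|z|^b|Q(z)|\to\Gamma(b)$ at infinity. Its powers are taken positive on $(-a,\infty)$.

Let $\omega(\lambda)=\min\{\lambda^{-a},\lambda^{-1}\}$. Lemma~\ref{lem:phi}(a) gives $|\varphi-1|+|\lambda\varphi'|\le C\omega$. Since $\E X^{-1}\le2/\ell$ and $\E X^{-a}\le(2/\ell)^a$, we obtain
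\begin{equation}\label{eq:ebound}
 |e_\ell|+|\tau\partial_\tau e_\ell|\le C\tau^a\omega(\ell\tau).
\end{equation}
In particular, $e_\ell$ is bounded and tends to $0$ as $s\to0$. We integrate by parts and use $\ee^{-s}\le\tau$. For $\Re z\ge c$, this gives
\[
 |zD_\ell(z)|\le C\int_0^\infty\tau^{a+c-1}\omega(\ell\tau)\,\dd\tau\le C\ell^{-a-c},
\]
where the integral converges because $a<a+c<1$. Thus $|D_\ell/Q|\le C\ell^{-a-c}$. For large $\ell$, the function $F_\ell^\nu=Q^\nu(1+D_\ell/Q)^\nu$ is therefore holomorphic and bounded on $\Re z\ge c$, and there
\begin{equation}\label{eq:expand}
 |F_\ell^\nu-Q^\nu-\nu Q^{\nu-1}D_\ell|\le C\ell^{-2a-2c},\qquad |Q^{\nu-1}D_\ell|\le C\ell^{-a-c}.
\end{equation}

For $\Re z=c$, the substitution $\tau=\lambda/\ell$ yields
\[
 \ell^{z+a}D_\ell(z)=\int_0^\infty\lambda^{z+a-1}\Bigl(1+\frac\lambda\ell\Bigr)^{-z-1}\bigl(\E\,\varphi(\lambda X/\ell)-1\bigr)\,\dd\lambda .
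\]
Here $X/\ell\to1$ in probability, and $\varphi(\lambda X/\ell)$ is bounded in $L^{1/a}$ for fixed $\lambda$. So the expectation tends to $\varphi(\lambda)$. By~\eqref{eq:ebound} and dominated convergence,
\begin{equation}\label{eq:M}
 \lim_{\ell\to\infty}\ell^{z+a}D_\ell(z)=M(z):=\int_0^\infty\lambda^{z+a-1}(\varphi(\lambda)-1)\,\dd\lambda .
\end{equation}

\emph{Step 2: only the perturbation survives in the limit.}
Fix $y\geq2$. If $H$ is holomorphic and bounded on $\Re z\ge c$, the residues at $y,\dots,y+\ell$ give the N\"orlund--Rice formula
\begin{equation}\label{eq:rice}
 \ell^{\,y+a}(-\ddiv)^\ell H(y)=\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}H(z)\,\ell^{z+a}k_\ell(z)\,\dd z,\qquad k_\ell(z):=\frac{\ell!\,\ell^{\,y-z}}{(y-z)_{\ell+1}} .
\end{equation}
By Gauss's product formula, $k_\ell(z)\to\Gamma(y-z)$. Estimating all but the first two factors of the denominator by their real parts, we get $|k_\ell(z)|\le C(1+|z|)^{-2}$ for $-a\le\Re z\le c$.

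First take $H=Q^\nu$. Since $\nu<1$, the singularity $|z+a|^{-\nu}$ is integrable, and the line of integration may be moved to $\Re z=-a$. Then~\eqref{eq:rice} equals
\[
 \frac1{2\pi}\int_\R Q(-a+\ii t)^\nu\,\Gamma(y+a-\ii t)\,\ee^{\ii t\log\ell}\,\dd t+o(1),
\]
which tends to $0$ by the Riemann--Lebesgue lemma. It is this step that separates $p<2$ from $p\ge2$.

Now take $H=F_\ell^\nu-Q^\nu$. By~\eqref{eq:expand}, \eqref{eq:M}, and dominated convergence, the limit $J(y)$ exists and
\begin{equation}\label{eq:J}
 J(y)=\frac\nu{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}Q(z)^{\nu-1}M(z)\,\Gamma(y-z)\,\dd z .
\end{equation}

\emph{Step 3: the sign of the limit.}
With $r$ from Lemma~\ref{lem:phi}(a),
\[
 M(z)=-\frac{\pi ab}{2\sin\pi(z+a)}+\int_0^\infty\lambda^{z+a-1}r(\lambda)\,\dd\lambda .
\]
The last integral is holomorphic for $0<\Re z<1+b$. Two integrations by parts show that it is $\mathcal O(|z|^{-2})$ in the strip $c\le\Re z\le1$. Hence the only singularity of $M$ in this strip is a simple pole at $z=b$ with residue $ab/2$. Furthermore, $Q^{\nu-1}M=\mathcal O(|z|^{b(1-\nu)-2})$ at infinity, and this bound is integrable on vertical lines.

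We move the line in~\eqref{eq:J} to $\Re z=1$, where $|\Gamma(y-z)|\le\Gamma(y-1)$. As $Q(b)=p$, we obtain
\[
 J(y)=-\frac{\nu\,ab\,p^{\nu-1}}2\,\Gamma(y-b)+\mathcal O\bigl(\Gamma(y-1)\bigr),
\]
with a constant independent of $y$. It remains to note that $\Gamma(y-1)/\Gamma(y-b)=\mathcal O(y^{-a})$.
\end{proof}

\begin{remark}\label{rem:lcm}
Proposition~\ref{prop:neg} holds for every $p>1$. For large $\ell$, the function $h$ is thus never logarithmically completely monotone, so the method applied in~\cite{sw} to $\rho^{(\ell,p)}$ cannot give Theorem~\ref{thm:trans}(a). Together with Lemma~\ref{lem:fact}, the proposition also shows that the last assertion of Theorem~\ref{thm:powers} fails for each $\nu\in(0,1)$.
\end{remark}

\section{Addendum: the power series of the second weight}\label{sec:add}

By Theorem~\ref{thm:trans}(b), claim (iii) fails in high orders whenever $p<2$. We add a positive result and a counterexample of low order.

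\begin{proposition}
\leavevmode
\begin{enumerate}[(a)]
\item If $p\ge2$ is an integer, then claim \textup{(iii)} holds for all $\ell\in\N$.
\item If $\ell=2$ and $1<p<\log2/\log(3/2)=1.709\ldots$, then the expansion of $n^{2p}\tilde\rho_n^{(2,p)}$ in powers of $1/n$ diverges at $n=2$ and has infinitely many negative coefficients.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the sum of $\ell$ independent random variables, each uniform on $[-1/2,1/2]$. The odd moments of $S$ vanish. So for $\nu>0$ and $x>\ell/2$, the function $x^\nu\,\E(x+S)^{-\nu}$ is a convergent series in $1/x$ with non-negative coefficients.

The coefficient of $x^{\ell-j-b}$ in $\tilde\g$ has the sign $(-1)^j$, and differentiating $\ell$ times produces exactly $j$ negative factors. As observed in~\cite[Sec.~5]{sw}, it follows that $\partial_x^\ell\tilde\g=\sum_{j=0}^{\ell-1}d_jx^{-b-j}$ with $d_j>0$. Hence
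\[
 h(x-\ell/2)=\E\,\partial_x^\ell\tilde\g(x+S)=x^{-b}\,Y(1/x),\qquad x>\ell/2,
\]
where $Y$ is a power series with non-negative coefficients and $Y(0)>0$.

(a) If $\gamma\in\N$, then $Y(z)^\gamma=\sum_k\alpha_kz^k$ with $\alpha_k\ge0$. For $x>\ell$,
\[
 \frac{(-\ddiv)^\ell h^\gamma(x-\ell)}{\tilde\g(x)^\gamma}=x^{a-\gamma\ell}\prod_{i=1}^{\ell-1}\Bigl(1-\frac ix\Bigr)^{-\gamma}\sum_{k=0}^\infty\alpha_k\,(a+k)_\ell\;\E(x+S)^{-a-k-\ell}.
\]
Every factor expands with non-negative coefficients. The resulting identity extends to $x=\ell$ by continuity and monotone convergence.

(b) For $\ell=2$ and $0\le w\le1$, a direct calculation gives
\[
 w^2\,Y(-w)=2(1+w)^{1+a}-(1+w)^a+(1-w)^a-2-2w .
\]
The right-hand side has a double zero at $0$, and its third derivative is negative on $[0,1)$. At $w=1$ it equals $3\cdot2^a-4$, which is negative by the assumption on $p$. By Rolle's theorem, $Y$ has exactly one zero $z_0$ in $(-1,0)$, and this zero is simple. With $z=1/n$, we have
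\[
 n^{2p}\tilde\rho_n^{(2,p)}=\frac1{z^2(1-z)^\gamma}\biggl[\frac{Y\bigl(\frac z{1-z}\bigr)^\gamma}{(1-z)^a}-2\,Y(z)^\gamma+\frac{Y\bigl(\frac z{1+z}\bigr)^\gamma}{(1+z)^a}\biggr].
\]
The singularity at $z=0$ is removable, because the bracket comes from a second difference. So this function is real-analytic on $(z_1,1/2)$, where $z_1=z_0/(1-z_0)\in(-1/2,0)$.

At $z_1$ the first two terms in the bracket are analytic, while the third behaves like $(z-z_1)^\gamma$ with $0<\gamma<1$. The radius of convergence is therefore smaller than $1/2$. Since there is no singularity on $[0,1/2)$, Pringsheim's theorem shows that the coefficients cannot be eventually non-negative.
\end{proof}

For all real $p\ge2$, Lemma~\ref{lem:minor} implies that $\tilde\rho^{(\ell,p)}$ extends to a completely monotone function on $(\ell,\infty)$. This is a necessary condition for claim (iii). We have not been able to prove the claim itself, and we record it as the one part that remains open.

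\begin{conjecture}
Claim \textup{(iii)} holds for all $\ell\ge2$ and all non-integer $p>2$.
\end{conjecture}

\end{document}
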